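\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\parskip\smallskipamount

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\L}{\mathbb L}
\newcommand{\eps}{\varepsilon}
\newcommand{\tfmax}{\overline{\mathrm{TF}}}
\newcommand{\tfmin}{\underline{\mathrm{TF}}}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Scaling exponents for the geodesic watermelon]{A short proof of the scaling exponents for the geodesic watermelon in last passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In last passage percolation on $\Z^2$, a $k$-geodesic watermelon is a heaviest collection of $k$ disjoint upright paths in $\{1,\dots,n\}^2$. Basu, Ganguly, Hammond and Hegde proved that its weight is $\mu nk-\Theta(k^{5/3}n^{1/3})$ and its width is $\Theta(k^{1/3}n^{2/3})$, under curvature and one-point tail assumptions that hold for exponential and geometric weights. We give a short proof of their theorem, with the same probability bounds, for all $k$ up to a constant multiple of $n$. One exponential moment bound, in which pieces of paths are counted by type, gives both the upper bound on the weight and the lower bound on the width. A stopping argument replaces chaining, and interlacing is not used. Two of the original assumptions turn out to be unnecessary.
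\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Last passage percolation (LPP) on $\Z^2$ is built from independent non-negative weights $\{\xi_v:v\in\Z^2\}$ with a common law $\nu$. A \emph{path} is a finite non-empty sequence of vertices whose steps are $(1,0)$ or $(0,1)$. The weight of a path, or of any finite set $S$ of vertices, is $\ell(S)=\sum_{v\in S}\xi_v$. Let $X_{x,y}$ be the largest weight of a path from $(1,1)$ to $(x,y)$, and let $\mu=\lim_n n^{-1}\E X_{n,n}$. The model is exactly solvable when $\nu$ is exponential of rate one, or geometric with $\nu(j)=(1-p)p^{j-1}$ for $j\ge1$. In solvable models the weight of the best path fluctuates on the scale $n^{1/3}$, and the path wanders on the scale $n^{2/3}$ \cite{BDJ,Jshape,Jtrans}.

Greene's theorem \cite{Gre} connects the solvable structure to collections of several paths. For $k\le n$, let $X_n^k$ be the largest total weight of $k$ disjoint paths in the square $Q=\{1,\dots,n\}^2$. A collection that attains $X_n^k$ is a \emph{$k$-geodesic watermelon}, or \emph{$k$-melon}. Its transversal fluctuation is the greatest Euclidean distance from one of its vertices to the line $y=x$. There may be several $k$-melons, and we write $\tfmax(n,k)$ and $\tfmin(n,k)$ for the largest and smallest of their transversal fluctuations.

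The exponents can be guessed as follows. If $k$ paths share a strip of width $h$, each has a corridor of width $h/k$, and this confinement costs each path about $nk/h$. Moving a distance $h$ from the diagonal costs about $h^2/n$. The two costs balance at $h=k^{1/3}n^{2/3}$, where each path loses $k^{2/3}n^{1/3}$. Basu, Ganguly, Hammond and Hegde \cite{BGHH} proved that these orders are correct. Our purpose is to give a simpler proof of their result.

\begin{maintheorem}\label{t.solvable}
In exponential LPP, and in geometric LPP with any parameter $p\in(0,1)$, there are positive constants $C_1,C_2,M,\delta,c_1,c,C$ such that the following hold whenever $1\le k\le c_1n$.
\begin{enumerate}
\item \emph{Weight:}
\[
\P\Big(C_1k^{5/3}n^{1/3}<\mu nk-X_n^k<C_2k^{5/3}n^{1/3}\Big)\ge1-Ce^{-ck^2}.
\]
\item \emph{Transversal fluctuation:}
\begin{enumerate}
\item $\P\big(\tfmax(n,k)>Mk^{1/3}n^{2/3}\big)\le Ce^{-ck}$;
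\item $\P\big(\tfmin(n,k)<\delta k^{1/3}n^{2/3}\big)\le Ce^{-ck^2}$.
\end{enumerate}
\end{enumerate}
\end{maintheorem}

\subsection{Assumptions and the general theorem}
As in \cite{BGHH}, solvability enters only through estimates on the passage time between two fixed points. We assume that $\mu<\infty$, and that there are $\rho\in(0,1)$ and positive constants $G_1,G_2,g_1,g_2,c,\theta_0,r_0$ with the following properties. For all integers $r\ge r_0$ and $|z|\le\rho r$, the variable $X=X_{r+z,r-z}$ satisfies:
\begin{enumerate}
\item[(A1)] \textbf{Curvature and deficit of the mean.}
\[
G_2z^2/r+g_2r^{1/3}\le\mu r-\E X\le G_1z^2/r+g_1r^{1/3}.
\]
\item[(A2)] \textbf{One-point tails.} For $\theta>\theta_0$,
\[
\P\big(X-\E X>\theta r^{1/3}\big)\le e^{-c\min(\theta^{3/2},\,\theta r^{1/3})},
\qquad
\P\big(X-\E X<-\theta r^{1/3}\big)\le e^{-c\theta^{3/2}}.
\]
\end{enumerate}
Appendix~\ref{a.solvable} derives these for exponential and geometric LPP from classical results. Theorem~\ref{t.solvable} is therefore a special case of the next statement.

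\begin{maintheorem}\label{t.general}
All conclusions of Theorem~\ref{t.solvable} hold, for $1\le k\le c_1n$, in every LPP model that satisfies \textup{(A1)} and \textup{(A2)}.
\end{maintheorem}

\begin{remark}
Conditions (A1) and (A2) are Assumptions 2 and 3(a) of \cite{BGHH}, restricted to a cone around the diagonal. Theorem 2 of that paper also assumes $\nu(\{0\})=0$, and it uses a further hypothesis, Assumption 3(b), to pass from $k\le c_1n^{1/2}$ to $k\le c_1n$. We need neither, so Theorem~\ref{t.general} contains both forms of that result.
\end{remark}

The point-to-line analogue is proved in \cite[Theorem 3]{BGHH} for $k\le c_1n^{1/2}$. Our proof gives it in the larger range too.

\begin{maintheorem}\label{t.line}
Theorem~\ref{t.general} remains true when the square $Q$ is replaced, in the definitions of $X_n^k$, $\tfmax$ and $\tfmin$, by the triangle $\{(x,y)\in\Z^2:x,y\ge1,\ x+y\le2n\}$.
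\end{maintheorem}

\subsection{Relation to earlier work}
The proof in \cite{BGHH} rests on three estimates: disjoint paths in a thin strip are light, a path that wanders far is light, and heavy disjoint paths can be constructed. These are combined by means of a preliminary upper bound on $X_n^k$, an averaging over $k$, and the interlacing of consecutive melons. We keep the division into three estimates, but quote no result of that paper. The simplifications are these.

\emph{Counting pieces by type.} The use of the van den Berg--Kesten (BK) inequality together with the deficit in (A1) comes from \cite{BHS,BGHH}. There one takes a union bound over ordered tuples of discretized routes in a strip. We cut the paths into pieces and record only how many pieces have each type, so that the union bound becomes a product of geometric series. With one use of the Cauchy--Schwarz inequality, this product converges even when there is no strip. The upper bound on $X_n^k$, which in \cite{BGHH} draws on all the other ingredients, then follows directly. This is the main new step.

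\emph{Stopping in place of chaining.} The estimate for wandering paths is proved in \cite{BSS,BGHH} by a dyadic argument, which in \cite{BGHH} needs interval-to-interval and point-to-line tail bounds. We deduce it from the one-point tails by Ottaviani's stopping argument. Maximal inequalities of this kind for passage times appear in \cite[Lemma 3]{Led} and \cite[Section 10.2]{DV}.

\emph{One formula for the construction.} Our heavy paths have the same shape as those of \cite[Section 8]{BGHH}, and the idea is theirs. We replace their five phases and tilted corridors by one family of rectangles.

\emph{Concavity in place of interlacing.} The only deterministic input is the concavity of $k\mapsto X_n^k$, which goes back to \cite{Gre}. It is observed in \cite[Section 10.1]{BGHH} that concavity can replace averaging and interlacing, although the proof of concavity given there invokes interlacing. We prove it by the standard device of sorting paths, and use it only for part (2a).

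Among later works, \cite{GH} uses the construction of \cite{BGHH} to improve one-point tail exponents, and \cite{DZ} constructs watermelons in the directed landscape. Dauvergne and Syed \cite[Theorem 1.6]{DS} obtain the width $k^{1/3}$ in that scaling limit, with probability $1-e^{-ck}$, from an exact coupling with the Airy line ensemble. Syed \cite{Syed} shows that watermelons in solvable models are not heavily skewed to one side. We know of no proof under general assumptions other than that of \cite{BGHH}.

\section{Concavity of the watermelon weight}\label{s.concave}

In this section the weights are arbitrary non-negative numbers. Set $X_n^0=0$.

\begin{proposition}\label{p.concave}
For $1\le k<n$ we have $X_n^{k-1}+X_n^{k+1}\le2X_n^k$. Consequently, if $2k\le n$, every path $\gamma$ of every $k$-melon satisfies
\begin{equation}\label{e.eachpath}
\ell(\gamma)\ge X_n^k-X_n^{k-1}\ge\big(X_n^{2k}-X_n^k\big)/k.
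\end{equation}
\end{proposition}

\begin{proof}
A \emph{crossing} is a path from the line $x+y=0$ to the line $x+y=2n$. Encode it by the first coordinate $f(s)$ of its vertex on $x+y=s$. Crossings are then the functions $f:\{0,\dots,2n\}\to\Z$ with increments in $\{0,1\}$. This class is closed under pointwise maximum and minimum, and under adding an integer. In particular, a list of crossings can be sorted pointwise into crossings $f_1\le f_2\le\cdots$ without changing how many pass through each vertex.

We first show that a set $A\subset Q$ covered by $k$ crossings, disjoint or not, has $\ell(A)\le X_n^k$. Sort the crossings, and put $g_1=f_1$ and $g_i=\max(f_i,g_{i-1}+1)$. The $g_i$ are disjoint crossings. By induction on $i$, every integer in $[f_i(s),g_i(s)]$ is among $g_1(s),\dots,g_i(s)$, so the $g_i$ also cover $A$. Each of them meets $Q$ in a path or not at all. If this gives fewer than $k$ paths, split paths or add unused vertices until there are $k$. The claim follows.

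Now let $A$ and $B$ be the vertex sets of a $(k-1)$-melon and a $(k+1)$-melon. Extend their $2k$ paths to crossings and sort these. Let $A'$ and $B'$ be the subsets of $Q$ covered by the odd-numbered and the even-numbered crossings. Every vertex of $A\cup B$ lies in $A'\cup B'$. A vertex of $A\cap B$ lies on two consecutive crossings, and hence in $A'\cap B'$. Thus
\[
\ell(A)+\ell(B)\le\ell(A')+\ell(B')\le2X_n^k.
\]
The first inequality in \eqref{e.eachpath} holds because deleting $\gamma$ leaves $k-1$ disjoint paths. The second is concavity.
\end{proof}

\section{Three tools and the proof of the main theorem}\label{s.tools}

From now on (A1) and (A2) are in force. The positive constants $c$ and $C$ depend only on the model and may change from line to line.

\subsection{Coordinates}
Translate the square so that $Q=\{0,\dots,n-1\}^2$. A vertex $v=(x,y)$ has \emph{height} $t(v)=(x+y)/2$ and \emph{offset} $z(v)=(x-y)/2$. Its distance from the diagonal is $\sqrt2\,|z(v)|$. The height is an integer exactly when the offset is. For integers $t$ and $z$ we write $[t,z]=(t+z,t-z)$.

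The \emph{excess} of a path $\gamma$ from $u$ to $v$ is
\[
\ell(\gamma\setminus\{v\})-\mu\big(t(v)-t(u)\big).
\]
It is additive under concatenation. Let $W(u,v)$ be the largest excess of a path from $u$ to $v$, or $-\infty$ if there is no such path, and put $W_{t,z}=W([0,0],[t,z])$. Note that $W(u,v)$ depends only on the weights at heights $t$ with $t(u)\le t<t(v)$.

Every path $\gamma$ in $Q$ extends to a path from $[0,0]$ to $[n,0]$, whose excess is then at least $\ell(\gamma)-\mu n$. If $\gamma$ lies in a strip $\{|z|\le h\}$ with $h\ge1$, the extension can be chosen in that strip.

\subsection{The tools}
For $h\in[1,\infty]$, let $X_n^k(h)$ be the largest weight of $k$ disjoint paths in $Q\cap\{|z|\le h\}$. In the first tool, $N$ is the number of slabs into which the square will be cut. The tool says that sufficiently crowded paths lose order $(n/N)^{1/3}$ per path and per slab.

\begin{theorem}[Crowded paths are light]\label{t.crowded}
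There is $\eps>0$ with the following property. If the integers $1\le k\le n$ and $1\le N\le\eps n$, and $h\in[1,\infty]$, satisfy
\begin{equation}\label{e.crowded}
\min\big\{N,\ 1+h(N/n)^{2/3}\big\}\le\eps k,
\end{equation}
then
\[
\P\big(X_n^k(h)\ge\mu nk-\eps kN^{2/3}n^{1/3}\big)\le e^{-\eps kN}.
\]
\end{theorem}

\begin{theorem}[Wide paths are light]\label{t.wide}
There is $\alpha>0$ such that, for all integers $t,h\ge1$ and $|z|\le h$, the following holds with probability at least $1-Ce^{-ch^3/t^2}$. Every path from $[0,0]$ to $[t,z]$ that reaches offset $2h$ or $-2h$ has excess less than $-\alpha h^2/t$.
\end{theorem}

\begin{theorem}[Heavy disjoint paths exist]\label{t.fan}
There is $C_2$ such that, for $1\le k\le n$,
\[
\P\big(X_n^k\le\mu nk-C_2k^{5/3}n^{1/3}\big)\le e^{-ck^2}.
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{t.general}}\label{s.mainproof}
By increasing $C$, we may assume that $k$ exceeds any given constant.

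\emph{Part (1).} Theorem~\ref{t.fan} bounds $X_n^k$ from below. Theorem~\ref{t.crowded}, with $h=\infty$ and $N=\lfloor\eps k\rfloor\ge\eps k/2$, bounds it from above, with $C_1=\eps(\eps/2)^{2/3}$.

\emph{Part (2a).} Suppose that $2k\le n$. By the two bounds just used, with probability at least $1-Ce^{-ck^2}$ we have
\[
X_n^k\le\mu nk\qquad\text{and}\qquad X_n^{2k}\ge2\mu nk-4C_2k^{5/3}n^{1/3}.
\]
Then \eqref{e.eachpath} shows that every path of every $k$-melon has weight at least $\mu n-4C_2k^{2/3}n^{1/3}$. Fix $s\ge1$ with $\alpha s^2\ge4C_2$, and let $h=\lceil sk^{1/3}n^{2/3}\rceil$. Each of these paths extends to a path from $[0,0]$ to $[n,0]$ with excess at least $-\alpha h^2/n$. By Theorem~\ref{t.wide}, outside an event of probability $Ce^{-ck}$, none of them reaches offset $\pm2h$. This proves (2a) with $M=6s$.

\emph{Part (2b).} Fix an integer $L$ with $\eps L^{2/3}\ge C_2$, and put
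\[
\delta=\tfrac12\eps L^{-2/3},\qquad h=\delta k^{1/3}n^{2/3},\qquad N=Lk.
\]
For large $k\le\eps n/L$ we have $h\ge1$, $N\le\eps n$ and $1+h(N/n)^{2/3}=1+\eps k/2\le\eps k$. By Theorems~\ref{t.crowded} and~\ref{t.fan}, with probability at least $1-2e^{-ck^2}$,
\[
X_n^k(h)<\mu nk-C_2k^{5/3}n^{1/3}<X_n^k.
\]
On this event no $k$-melon lies in $\{|z|\le h\}$, and so $\tfmin(n,k)>h$. \qed

\subsection{One-point estimates}
We use the assumptions only in the following form.

\begin{lemma}\label{l.onepoint}
There is $a>0$ such that the following hold for integers $t\ge1$ and $z$.
\begin{enumerate}
\item[(a)] If $|z|\le t^{2/3}$, then $\P(W_{t,z}\le-\theta t^{1/3})\le Ce^{-c\theta^{3/2}}$ for all $\theta\ge0$. Hence $\E W_{t,z}\ge-Ct^{1/3}$.
\item[(b)] If $t\ge C$ and $|z|\le\rho t$, then $\P(W_{t,z}\ge-az^2/t)\le Ce^{-c|z|^3/t^2}$.
\item[(c)] If $t\ge C$, $|z|\le\rho t$ and $0\le\lambda\le ct^{-1/3}$, then $\E e^{\lambda W_{t,z}}\le e^{-a\lambda(t^{1/3}+z^2/t)}$.
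\end{enumerate}
\end{lemma}

\begin{proof}
For bounded $t$, part (a) follows from $W_{t,z}\ge-\mu t$. So let $t$ be large. After translating the starting point to $(1,1)$, we have
\[
X_{t+z,t-z}\le W_{t,z}+\mu t\le X_{t+1+z,t+1-z}.
\]
The left inequality, with (A1) and (A2), gives (a). Next let $r=t+1$, $X=X_{r+z,r-z}$ and $V=r^{-1/3}(X-\E X)$. The right inequality and (A1) give, for some $a\in(0,1)$,
\[
W_{t,z}\le r^{1/3}V-2a\big(t^{1/3}+z^2/t\big).
\]
Part (b) follows from (A2) with $\theta=az^2t^{-1}r^{-1/3}$, which is at most $r^{2/3}$. Finally, $V$ has mean zero and uniformly exponential tails, so $\E e^{sV}\le e^{Cs^2}\le e^{as/2}$ for $0\le s\le c$. Taking $s=\lambda r^{1/3}\le2\lambda t^{1/3}$ gives (c).
\end{proof}

\subsection{Organization}
Sections~\ref{s.crowded}, \ref{s.wide} and~\ref{s.fan} prove the three tools in turn. Section~\ref{s.line} proves Theorem~\ref{t.line}.

\section{Neither too heavy nor too thin: counting pieces of paths}\label{s.crowded}

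The proof of Theorem~\ref{t.crowded} has three steps. We bound the exponential moment of one piece of a path, multiply these bounds over disjoint pieces, and sum over the possible numbers of pieces of each type.

\subsection{Step one: a single piece}
Given a real scale $r$ and small constants $\eta$ and $\kappa$, put
\[
\Delta=\lfloor\eta r^{2/3}\rfloor,\qquad\lambda=\kappa r^{-1/3},\qquad
\L_{t,j}=\big\{[t,z]:j\Delta\le z<(j+1)\Delta\big\}.
\]
We call the sets $\L_{t,j}$ \emph{cells}. Following \cite{BSS,BGHH}, we compare passage between two cells with passage between two points placed beyond them.

\begin{lemma}\label{l.cell}
There are $\eta,\kappa,\beta>0$ and $r_1\ge2$ such that, for all $r\ge r_1$ and all integers $d$ and $t$ with $r/2\le t\le2r$, the variable $Z=\max\{W(u,v):u\in\L_{0,0},\,v\in\L_{t,d}\}$ satisfies
\[
\E e^{\lambda Z}\le e^{-2\beta(1+d^2)}.
\]
\end{lemma}

\begin{proof}
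Let $z=d\Delta$ and $\eta\le1/2$. We may assume that some path joins the two cells, so that $|z|\le2t$. Put
\[
b=\begin{cases}\lceil\eta^{3/2}r\rceil&\text{if }|z|\le\rho t,\\ \lceil t/\rho\rceil&\text{if }|z|>\rho t,\end{cases}
\qquad T=t+2b.
\]
In both cases $\Delta\le b^{2/3}$, $|z|\le\rho T$ and $r/2\le T\le Cr$. In this proof $c$ and $C$ do not depend on $\eta$.

Condition on the weights at heights from $0$ up to but excluding $t$, and pick $u$ and $v$ attaining $Z$. With $u'=[-b,0]$ and $v'=[t+b,z]$,
\[
W(u',v')\ge W(u',u)+Z+W(v,v').
\]
The first and last terms use none of the conditioned weights. By Lemma~\ref{l.onepoint}(a), their conditional means are at least $-Cb^{1/3}$. Jensen's inequality, followed by Lemma~\ref{l.onepoint}(c) with $\kappa$ small, gives
\[
\E e^{\lambda Z}\le e^{C\lambda b^{1/3}}\,\E e^{\lambda W_{T,z}}
\le\exp\Big(\lambda\big(Cb^{1/3}-aT^{1/3}-az^2/T\big)\Big).
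\]
If $|z|\le\rho t$, then $Cb^{1/3}\le aT^{1/3}/2$, once $\eta$ is fixed small and $r$ is large. If $|z|>\rho t$, then $z^2/T\ge cr$, so $Cb^{1/3}\le az^2/(2T)$ for large $r$. In both cases the exponent is at most $-\frac12a\lambda(T^{1/3}+z^2/T)$. Since $\Delta\ge\eta r^{2/3}/2$, this is at most $-2\beta(1+d^2)$ for some $\beta>0$.
\end{proof}

\subsection{Step two: disjoint pieces}
We need the BK inequality \cite{BK} for exponential moments. The classical vertex-splitting proof gives this form directly.

\begin{lemma}\label{l.bk}
Let $\mathcal S_1,\dots,\mathcal S_m$ be finite families of finite subsets of $\Z^2$, each containing the empty set. Let $Y$ be the maximum of $\sum_i\ell(S_i)$ over pairwise disjoint sets $S_i\in\mathcal S_i$. For every $\lambda\ge0$,
\[
\E e^{\lambda Y}\le\prod_{i=1}^m\E\exp\Big(\lambda\max_{S\in\mathcal S_i}\ell(S)\Big).
\]
\end{lemma}

\begin{proof}
Take independent copies $\xi^1,\dots,\xi^m$ of the field $\xi$. Treat the relevant vertices one at a time. At the vertex $v$, change the definition of $Y$ so that $S_i$ collects $\xi_v^i$ in place of $\xi_v$.

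Condition on all weights at other vertices. At most one $S_i$ contains $v$, so this step changes $Y$ from
\[
\max\Big(b_0,\ \max_{i\ge1}(b_i+\xi_v)\Big)\qquad\text{to}\qquad\max\Big(b_0,\ \max_{i\ge1}(b_i+\xi_v^i)\Big),
\]
for some constants $b_i\in[-\infty,\infty)$. Let $b_j$ be the largest of $b_1,\dots,b_m$. The new value is at least $\max(b_0,b_j+\xi_v^j)$, which has the law of the old one. Thus each step increases $Y$ stochastically. At the end, $Y$ is at most $\sum_i\max_{S\in\mathcal S_i}\sum_{v\in S}\xi_v^i$, a sum of independent terms.
\end{proof}

\subsection{Step three: summing over types}

\begin{proof}[Proof of Theorem~\ref{t.crowded}]
Let $r=n/N$, which is at least $r_1$ if $\eps$ is small. Use the cells and the value of $\lambda$ from Lemma~\ref{l.cell}, and put $t_i=\lfloor ir\rfloor$ for $0\le i\le N$.

For each path in $Q\cap\{|z|\le h\}$, fix an extension within the strip from $[0,0]$ to height $n$. Suppose that the extension passes through the cells $\L_{t_i,j_i}$, and put $d_i=j_{i+1}-j_i$. Its piece between heights $t_i$ and $t_{i+1}$ is said to have \emph{type} $(i,j_i,d_i)$. Every type $\tau=(i,j,d)$ that occurs has $0\le i<N$ and $|j|\le1+h/\Delta$. Since $j_0=0$, the Cauchy--Schwarz inequality gives
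\[
\sum_{i<N}j_i^2\le N^2\sum_{i<N}d_i^2.
\]
The \emph{census} of a collection of $k$ disjoint paths is the vector $m=(m_\tau)$ that counts its pieces of each type. Every census satisfies
\begin{equation}\label{e.census}
\sum_\tau m_\tau=kN,\qquad\sum_\tau m_\tau\,j^2/N^2\le\sum_\tau m_\tau\,d^2,
\end{equation}
where $\tau=(i,j,d)$. Let $Y_m$ be the largest weight of a collection with census $m$.

Let $\mathcal S_\tau$ consist of all subsets of paths from $\L_{t_i,j}$ to $\L_{t_{i+1},j+d}$ with the final vertex removed. The weights are non-negative, so $\max_{S\in\mathcal S_\tau}\ell(S)-\mu(t_{i+1}-t_i)$ has the law of the variable $Z$ in Lemma~\ref{l.cell}, with $t=t_{i+1}-t_i$. The slabs $\{t_i\le t<t_{i+1}\}$ cut the original paths of a collection with census $m$ into $kN$ disjoint sets, possibly empty, each lying in the family $\mathcal S_\tau$ of its type. Apply Lemma~\ref{l.bk} with $\mathcal S_\tau$ listed $m_\tau$ times, and then use \eqref{e.census}:
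\[
\E e^{\lambda(Y_m-\mu nk)}\le\prod_\tau e^{-2\beta(1+d^2)m_\tau}\le e^{-\beta kN}\prod_\tau q_\tau^{m_\tau},
\qquad q_\tau:=e^{-\beta(1+d^2+j^2/N^2)}.
\]
Now $X_n^k(h)=\max_mY_m$. Sum the last bound over all vectors $m$ of non-negative integers. As $q_\tau\le e^{-\beta}$, we get
\[
\E e^{\lambda(X_n^k(h)-\mu nk)}\le e^{-\beta kN}\prod_\tau\frac1{1-q_\tau}\le\exp\Big(-\beta kN+C\sum_\tau q_\tau\Big).
\]
Summing over $i$, $d$ and $j$, and using \eqref{e.crowded},
\[
\sum_\tau q_\tau\le CN\sum_{|j|\le1+h/\Delta}e^{-\beta j^2/N^2}\le CN\min\big\{N,\,1+hr^{-2/3}\big\}\le C\eps kN,
\]
with $C$ independent of $\eps$. Since $\lambda N^{2/3}n^{1/3}=\kappa N$, Markov's inequality bounds the probability in the theorem by $\exp\big((\kappa\eps+C\eps-\beta)kN\big)$. This is at most $e^{-\eps kN}$ for small $\eps$.
\end{proof}

\section{Not too wide: stopping on a line}\label{s.wide}

Suppose that some point of a distant line parallel to the diagonal can be reached with little loss. From the first such point we can continue, through fresh weights, to a fixed point of the line. A one-point bound then applies.

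\begin{proof}[Proof of Theorem~\ref{t.wide}]
Put $\alpha=a\rho/6$ and $D=\alpha h^2/t$. We may assume that $2h\le t$, since otherwise no path reaches offset $\pm2h$. By increasing $C$, we may also assume that $h^3/t^2$ is large. Then $t$ and $D/t^{1/3}=\alpha(h^3/t^2)^{2/3}$ are large too.

By symmetry it suffices to treat paths that visit $v_s=[s,2h]$ for some integer $0\le s\le t$. If such a path has excess at least $-D$, then
\[
W([0,0],v_s)\ge-D\qquad\text{or}\qquad W(v_s,[t,z])\ge-D.
\]
Let $A$ be the event that the first inequality holds for some $s\in\{0,\dots,t\}$, and define $A'$ likewise from the second. Let $T=\lceil2t/\rho\rceil$.

On $A$, let $\sigma$ be the smallest such $s$. The event $\{\sigma=s\}$ depends only on weights at heights below $s$, so it is independent of $W(v_s,v_T)$. By Lemma~\ref{l.onepoint}(a), $\P(W(v_s,v_T)\ge-D)\ge1/2$. Hence
\[
\tfrac12\P(A)\le\sum_{s=0}^t\P\big(\sigma=s,\ W(v_s,v_T)\ge-D\big)\le\P(W_{T,2h}\ge-2D).
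\]
On $A'$, let $\sigma'$ be the largest $s$ satisfying the second inequality. The event $\{\sigma'=s\}$ depends only on weights at heights at least $s$, so it is independent of $W(v_{t-T},v_s)$. In the same way,
\[
\tfrac12\P(A')\le\P(W_{T,z-2h}\ge-2D).
\]
Both $y=2h$ and $y=z-2h$ satisfy $h\le|y|\le3h\le\rho T$. Moreover $T\le3t/\rho$, so that $2D\le ay^2/T$. Lemma~\ref{l.onepoint}(b) bounds both probabilities by $Ce^{-ch^3/t^2}$.
\end{proof}

\section{Not too light: a fan of rectangles}\label{s.fan}

We prove Theorem~\ref{t.fan} by sending $k$ paths through disjoint rectangles, each with width comparable to the two-thirds power of its height.

\subsection{One rectangle}
For integers $r\ge1$ and $|z|\le r^{2/3}$, let $\widehat W_{r,z}$ be the largest excess of a path from $[0,0]$ to $[r,z]$ whose offset stays below $3r^{2/3}$ in absolute value. Such paths exist, so $\widehat W_{r,z}\ge-\mu r$. The subdivision in the next proof is that of \cite[Proposition 3.7]{BGHH}.

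\begin{lemma}\label{l.box}
For $0\le\lambda\le cr^{-1/3}$, we have $\E e^{-\lambda\widehat W_{r,z}}\le e^{C\lambda r^{1/3}}$.
\end{lemma}

\begin{proof}
Let $h=\lfloor r^{2/3}\rfloor$, and let $J$ be an integer with $32\le J\le r^{1/3}$. Put $v_j=[\lfloor jr/J\rfloor,\lfloor jz/J\rfloor]$ for $0\le j\le J$. Each increment $v_j-v_{j-1}=[t_j,z_j]$ satisfies
\[
\frac r{2J}\le t_j\le\frac{2r}J,\qquad|z_j|\le\frac{2r^{2/3}}J\le\min\big(t_j^{2/3},h\big),\qquad\frac{h^3}{t_j^2}\ge cJ^2.
\]
By Lemma~\ref{l.onepoint}(a) and Theorem~\ref{t.wide}, outside an event of probability $CJe^{-cJ^2}$, two things hold for every $j$. First, $W(v_{j-1},v_j)\ge-\alpha h^2/t_j$. Second, every path from $v_{j-1}$ to $v_j$ whose offset strays by $2h$ from $z(v_{j-1})$ has excess less than $-\alpha h^2/t_j$.

So the maximizing paths do not stray that far. Since $|z(v_{j-1})|\le h$, their concatenation is allowed in $\widehat W_{r,z}$. Its excess is at least $-2\alpha J^2r^{1/3}$. With $K=\max(2\alpha,\mu)$, we obtain
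\[
\P\big(\widehat W_{r,z}<-KJ^2r^{1/3}\big)\le CJe^{-cJ^2}.
\]
For $J>r^{1/3}$ the left side vanishes. The bound therefore holds for all $J\ge32$, and it gives $\E\exp(-cr^{-1/3}\widehat W_{r,z})\le C$. Jensen's inequality yields the claim for smaller $\lambda$.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{t.fan}]
If $n\le96k$, the claim follows from $X_n^k\ge0$ by taking $C_2$ large. Otherwise define
\[
R(t)=\frac{\min(t,\,n-1-t)}{48k},\qquad\text{so that}\qquad Q=\{|z|\le48kR(t)\}.
\]
Start from $t_0=48k$ and write $R_j=R(t_j)$. As long as $R_j\ge1$, put $r_j=\lceil R_j\rceil$ and $t_{j+1}=t_j+r_j$. Let $J$ be the first index with $R_J<1$; then $t_J\ge n-48k$. For $j<J$ we have $r_j\le2R_j\le n/k$, and
\begin{equation}\label{e.slow}
|R(t)-R_j|\le\frac{R_j}{24k}\qquad\text{for }t_j\le t\le t_{j+1}.
\end{equation}
For $1\le i\le k$, the $i$th path will pass through the points
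\[
v_{ij}=\big[t_j,\ \lfloor12iR_j^{2/3}\rfloor\big],\qquad0\le j\le J.
\]
These points have three properties.
\begin{itemize}
\item They lie in $Q$. Indeed, \eqref{e.slow} gives $R_j\ge1/2$ for all $j\le J$, so $12kR_j^{2/3}\le48kR_j$.
\item The offsets of $v_{ij}$ and $v_{i,j+1}$ differ by at most $\lceil R_j^{2/3}/2\rceil\le r_j^{2/3}$. Indeed, by \eqref{e.slow},
\[
12k\,\big|R_{j+1}^{2/3}-R_j^{2/3}\big|\le12kR_j^{-1/3}|R_{j+1}-R_j|\le R_j^{2/3}/2.
\]
\item The rectangles $B_{ij}=\{t_j\le t<t_{j+1},\ |z-z(v_{ij})|<3r_j^{2/3}\}$, with $j<J$, are disjoint. Indeed, $z(v_{i+1,j})-z(v_{ij})\ge11R_j^{2/3}\ge6r_j^{2/3}$.
\end{itemize}

Join $v_{ij}$ to $v_{i,j+1}$ by the best path that lies in $B_{ij}$ apart from its final vertex, and let $\widehat W^{ij}$ be its excess. These variables are independent, and Lemma~\ref{l.box} applies to each. Concatenating over $j$ and dropping the last vertex gives $k$ disjoint paths. They lie in $Q$, because an upright path between two points of a square stays in the square. Therefore
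\[
X_n^k\ge\mu k(n-96k)+S,\qquad S:=\sum_{i,j}\widehat W^{ij}.
\]
By \eqref{e.slow},
\[
\sum_{j<J}r_j^{1/3}\le\sum_{j<J}r_jR_j^{-2/3}\le2\int_0^{n-1}R(t)^{-2/3}\,dt\le Ck^{2/3}n^{1/3}.
\]
Since $r_j\le n/k$, we may take $\lambda=c(k/n)^{1/3}$ in Lemma~\ref{l.box} for all $i$ and $j$. This gives $\E e^{-\lambda S}\le\exp(C'\lambda k^{5/3}n^{1/3})$ for a constant $C'$. By Markov's inequality,
\[
\P\big(S\le-(C'+1)k^{5/3}n^{1/3}\big)\le\exp\big(-\lambda k^{5/3}n^{1/3}\big)=e^{-ck^2}.
\]
As $k^2\le k^{5/3}n^{1/3}$, any $C_2\ge C'+1+96\mu$ will do.
\end{proof}

This completes the proof of Theorem~\ref{t.general}.

\section{The point-to-line watermelon}\label{s.line}

\begin{proof}[Proof of Theorem~\ref{t.line}]
The triangle contains $Q$, so Theorem~\ref{t.fan} holds for it. The proof of Proposition~\ref{p.concave} is unchanged, since a crossing meets the triangle in a path or not at all. The proof of Theorem~\ref{t.crowded} is also unchanged, since it never used where an extension meets height $n$.

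To repeat Section~\ref{s.mainproof}, we need only a version of Theorem~\ref{t.wide} with a free endpoint. Put $T=\lceil2n/\rho\rceil$ and $D=\alpha h^2/(2T)$, and note that $D\ge ch^2/n$. Call a path from $[0,0]$ to height $n$ \emph{bad} if it reaches offset $\pm2h$ and has excess at least $-D$. We claim that a bad path exists with probability at most $Ce^{-ch^3/n^2}$. As before, we may assume that $2h\le n$ and that $h^3/n^2$ is large.

For each multiple $y$ of $\lfloor n^{2/3}\rfloor$ with $|y|\le n$, let $A_y$ be the event that some bad path ends at an offset within $n^{2/3}$ of $y$. Condition on the weights below height $n$. On $A_y$, Lemma~\ref{l.onepoint}(a) shows that, with conditional probability at least $1/2$, such a path can be continued to $[T,y]$ with total excess at least $-2D=-\alpha h^2/T$. Apply Theorem~\ref{t.wide} if $|y|\le h$. If $|y|>h$, apply Lemma~\ref{l.onepoint}(b), recalling that $\alpha\le a$. In both cases
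\[
\P(A_y)\le C\exp\big(-c\max(h,|y|)^3/n^2\big).
\]
Summing over $y$ proves the claim.
\end{proof}

\appendix
\section{The assumptions in exponential and geometric LPP}\label{a.solvable}

We use the same classical one-point results as \cite[Appendix A]{BGHH}. The limit shapes of the exponential and geometric models are, respectively,
\[
f(x,y)=x+y+2\sqrt{xy}\qquad\text{and}\qquad f(x,y)=\frac{x+y+2\sqrt{pxy}}{1-p};
\]
see \cite{Jshape}. The cited papers start the geometric law at $0$, which lowers $X_{x,y}$ by the constant $x+y-1$. Take $\rho=1/2$. For $|z|\le r/2$, write $X=X_{r+z,r-z}$ and $f=f(r+z,r-z)$, so that $cz^2/r\le\mu r-f\le Cz^2/r$. The inputs are the following.

\begin{enumerate}
\item[(I)] For large $r$ and $\theta$, uniformly in $|z|\le r/2$,
\[
\P(X>f+\theta r^{1/3})\le e^{-c\min(\theta^{3/2},\,\theta r^{1/3})},\qquad\P(X<f-\theta r^{1/3})\le e^{-c\theta^3}.
\]
For exponential weights this is \cite[Theorem 2]{LR}, through the identification in \cite{Jshape} of $X$ with the top Laguerre eigenvalue. For geometric weights see \cite[Corollary 2.4 and (2.22)]{Jshape} and \cite[Theorem 1.1]{BDMMZ}.
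\item[(II)] The variable $r^{-1/3}(X_{r,r}-\mu r)$ converges in law to a positive multiple $\chi$ of a GUE Tracy--Widom variable \cite[Theorems 1.2 and 1.6]{Jshape}.
\end{enumerate}

The references for (I) are needed only when $\theta\le cr^{2/3}$. For $\theta\ge Cr^{2/3}$, the lower tail vanishes and the upper tail follows from a Chernoff bound for each of the at most $4^r$ paths. Monotonicity in $\theta$ covers the range in between.

Integrating (I) gives $|\E X-f|\le Cr^{1/3}$. This yields (A2) and the right inequality in (A1).

For the left inequality, first recall why $\E\chi<0$. By superadditivity and (II), $2^{1/3}\chi$ stochastically dominates the sum of two independent copies of $\chi$. These two laws differ, because their variances do. Hence $2^{1/3}\E\chi>2\E\chi$, that is, $\E\chi<0$. By (I) the convergence in (II) also holds for the means, so $\E X_{2r,2r}\le2\mu r-cr^{1/3}$ for large $r$. Superadditivity and reflection symmetry now give
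\[
\E X\le\tfrac12\E X_{2r,2r}\le\mu r-cr^{1/3}\qquad\text{and}\qquad\E X\le f\le\mu r-cz^2/r.
\]
The average of these two bounds is the left inequality in (A1).

\end{document}
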